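\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathrm i}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\be}{\mathbf e}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bp}{\mathbf p}
\newcommand{\bj}{\mathbf j}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\cB}{\mathcal B}
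\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\fb}{\mathfrak b}
\newcommand{\kp}{k_\parallel}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{A Short Proof of the Interface Mode Theorem for\\ Honeycomb Photonic Structures with Rotated Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li, Lin, Qiu and Zhang on a honeycomb array of impenetrable obstacles that are rotated by the angles $\pm\eps$ on the two sides of a sharp interface. Under their hypotheses, the gap that opens at the Dirac energy contains exactly one interface mode for an interface of zigzag type, and exactly two for one of armchair type. An area-preserving twist puts the problem on a fixed domain. One inequality for the unperturbed lattice, combined with duality, then compares the resolvent with that of an explicit one-dimensional Dirac operator. No Green function in the strip, integral equation on the interface, or Gohberg--Sigal theory is needed. The argument treats all rational interfaces and their dispersion relations at once, and it improves the error in the eigenvalues from $o(\eps)$ to $O(\eps^2)$. A variational proof of the existence of the Dirac points is included.
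\end{abstract}

\section{Introduction and outline}

\subsection{Background and motivation}

Two photonic crystals with a common band gap can guide waves along the line where they meet. In the photonic version of the valley Hall effect, both crystals come from one honeycomb structure with Dirac points, whose spatial symmetry is broken in two opposite ways. The mathematical problem is to count the guided modes and to find their frequencies.

When the crystals are joined by a smooth, slowly varying domain wall, such modes were constructed in \cite{FLW} for Schr\"odinger operators and in \cite{LWZ} for photonic media. All modes in the gap were then found in \cite{DFW,Drouot,DW} by expanding the resolvent in terms of an effective Dirac operator. In particular, Drouot and Weinstein \cite{DW} treat every rational interface by a Schur complement reduction.

Sharp interfaces have been studied by a different method, introduced for waveguides in \cite{QLXZ}. Li, Lin, Qiu and Zhang \cite{LLQZ} used it to count the modes for rotated Dirichlet obstacles. They match Cauchy data on the interface by means of Green functions of the periodic strips, compute the limits of three matrices of boundary integral operators, count characteristic values by Gohberg--Sigal theory, and discard those that produce no mode. This framework was extended to penetrable media in \cite{LLQZ2} and to discrete models in \cite{AQ}. Its most recent version \cite{LLZ} derives the limits in terms of resolvents and gives a scalar criterion for the modes, and it still passes through the boundary integral operators.

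In this paper we prove the theorem of \cite{LLQZ} without matching anything on the interface. We also avoid the Schur complement of the domain wall theory. The main observation is that at the single complex energy $\lambda_*+\im\eps$, where $\lambda_*$ is the Dirac energy, self-adjointness already bounds the resolvent by $1/\eps$. A perturbation of size $\eps$ can therefore be treated as a bounded source term for the \emph{unperturbed} lattice. No smoothness of the perturbation is needed for this, and the jump at the interface costs one integration by parts.

Several ingredients come from earlier work. The form of the resolvent estimate, and the separation of quasi-momenta near and far from the Dirac points, are those of \cite{FLW,DFW,Drouot,DW}. Comparing quadratic forms in different Hilbert spaces by duality is in the spirit of \cite{Post}, and band-limited isometries are used in homogenization \cite{CKS}. The symmetry computation at a Dirac point follows \cite{FW,BC}, and the capacity in Section~\ref{sec:Dirac} is of the kind used in \cite{AFHL}. Pulling back to a fixed domain is classical \cite{Kato} and is an auxiliary step in \cite[Appendix C]{LLQZ}. The bound state of the Dirac operator is that of Jackiw and Rebbi \cite{JR}, and the decay estimate uses the weights of Combes and Thomas \cite{CT}. Only textbook results are quoted without proof, and no lemma of \cite{LLQZ} is used.

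\subsection{Outline}

Section~\ref{sec:main} states the results, and Section~\ref{sec:Dirac} constructs the Dirac points. The theorem on interface modes is proved in four steps.
\begin{enumerate}
\item A twist around each obstacle turns the rotations into a perturbation of size $\eps$ of the Dirichlet form (Section~\ref{sec:twist}).
\item A function that nearly solves the unperturbed equation at the energy $\lambda_*$ is a slow modulation of the Dirac modes, up to a small remainder (Section~\ref{sec:Floquet}).
\item On such modulations the form agrees to leading order with that of a Dirac operator. By duality, the two resolvents are close in norm (Section~\ref{sec:effective}).
\item The spectrum of the Dirac operator in its gap is explicit, and the theorem follows (Section~\ref{sec:proof}).
\end{enumerate}
Appendix~\ref{app:facts} records three standard facts from spectral theory. Appendix~\ref{app:constants} checks that our constants are those of \cite{LLQZ}.

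\subsection{Notations}

\noindent
$(\cdot,\cdot)$, $\|\cdot\|$: the $L^2$ inner product, linear in the first entry, and its norm. The domain is a cell, a strip or $\bbR$, according to the function.\\
$\|\cdot\|_1$, $\|\cdot\|_{-1}$: the $H^1$ norm on the form domain under discussion, and the dual norm.\\
$B_r$: the open disc of radius $r$ about the origin.\\
$\tau=e^{2\pi\im/3}$, \
$\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, \
$\sigma_2=\left(\begin{smallmatrix}0&-\im\\ \im&0\end{smallmatrix}\right)$, \
$\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.\\
$c$, $C$: positive constants that do not depend on the small parameter under discussion.\\
Functions satisfying the Dirichlet condition are extended by zero into the obstacles.

\section{Main results}\label{sec:main}

\subsection{The lattice of obstacles and its Dirac points}

Let $\Lambda=\bbZ\be_1\oplus\bbZ\be_2$, where $\be_1=(\frac{\sqrt3}2,-\frac12)$ and $\be_2=(\frac{\sqrt3}2,\frac12)$. Let $\cC$ be the period parallelogram centered at the origin, and let $\Lambda^*=\{\bp:\bp\cdot\Lambda\subset2\pi\bbZ\}$. Put
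\[
K=2\pi\big(\tfrac1{\sqrt3},\tfrac13\big),\qquad K'=-K.
\]
Denote by $R$ the clockwise rotation by $2\pi/3$, and let $F(x_1,x_2)=(-x_1,x_2)$. Both maps preserve $\Lambda$ and $K+\Lambda^*$.

An \emph{obstacle} is a smooth domain $D$ with $RD=FD=D$ and $\overline D\subset B_{1/2}$. This includes the obstacles of \cite{LLQZ}: they are compactly contained in $\cC\cap R\cC\cap R^2\cC$, a regular hexagon of circumradius $1/2$. Let $H(\bp)$ be the Dirichlet realization of $-\Delta$ outside $\overline D+\Lambda$, acting on functions with $u(\bx+\be)=e^{\im\bp\cdot\be}u(\bx)$ for $\be\in\Lambda$.

\begin{defi}\label{def:Dirac}
We call $(K,\lambda_*)$ a Dirac point if $\ker(H(K)-\lambda_*)$ has an orthonormal basis $w_1,w_2$ such that
\[
w_1\circ R^{-1}=\tau w_1,\qquad w_2=w_1\circ F,\qquad m_*:=2\,|(\partial_{x_1}w_2,w_1)|\ne0.
\]
\end{defi}

By Lemma~\ref{lem:cone}, two bands then meet at $(K,\lambda_*)$ in a cone of slope $m_*$. Complex conjugation gives a second cone at $(K',\lambda_*)$, with the modes $w_3:=\overline{w_1}$ and $w_4:=\overline{w_2}$. By elliptic regularity, all $w_j$ and $\nabla w_j$ are bounded.

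For an obstacle $D_*$, define $\mathfrak a>0$ by
\begin{equation}\label{eq:a}
2\mathfrak a=\inf\Big\{\int_{\bbR^2}|\nabla\Psi|^2:\ \Psi\in H^1(\bbR^2)\text{ has compact support},\ \Psi=x_1+\im x_2\text{ on }D_*\Big\}.
\end{equation}

\begin{thm}\label{thm:Dirac}
Let $D=\eta D_*$ with $\eta>0$ sufficiently small, and let $\lambda_*$ be the lowest eigenvalue of $H(K)$. Then $(K,\lambda_*)$ is a Dirac point, and
\[
\lambda_*=|K|^2+\frac{2(2\pi)^2}{3|\cC|}\,\mathfrak a\eta^2+o(\eta^2),\qquad m_*=|K|+O(\eta).
\]
All other eigenvalues of $H(K)$ exceed $|K|^2+c\eta$.
\end{thm}

By the last statement, this is the Dirac point of \cite[Theorem 2.1]{LLQZ}.

\subsection{Splitting of the Dirac energy}

Fix any obstacle $D$ with a Dirac point $(K,\lambda_*)$. Let $D^\eps$ be $D$ rotated counterclockwise by the angle $\eps$. The lattice $D^\eps+\Lambda$ is still invariant under $R$. Lemma~\ref{lem:mass} shows that, at the quasi-momentum $K$ and among functions with $u\circ R^{-1}=\tau u$, it has a simple eigenvalue
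\begin{equation}\label{eq:t}
\lambda^\eps=\lambda_*-t\eps+O(\eps^2).
\end{equation}
This defines the real number $t$. It equals the ratio $t_*/\gamma_*$ of \cite{LLQZ}; see Appendix~\ref{app:constants}.

\subsection{Interface modes along zigzag, armchair and rational interfaces}

Let the interface have the direction $\bv_2=a\be_1+b\be_2$, with $a,b$ relatively prime. Choose $\bv_1$ so that $(\bv_1,\bv_2)$ is a positively oriented basis of $\Lambda$. Define $\bbeta$ by $\bbeta\cdot\bv_1=1$ and $\bbeta\cdot\bv_2=0$, and put
\[
s=\bbeta\cdot\bx,\qquad \kp^*=K\cdot\bv_2,\qquad c_*=\frac{m_*}{|\bv_2|},\qquad
N=\begin{cases}1,&3\nmid a-b\quad\text{(zigzag type)},\\2,&3\mid a-b\quad\text{(armchair type)}.\end{cases}
\]
The zigzag interface is $\bv_2=\be_2$, and the armchair interface is $\bv_2=\be_1+\be_2$.

In the joint structure, the obstacle at $\be\in\Lambda$ is $D^\eps+\be$ if $\bbeta\cdot\be\ge0$, and $D^{-\eps}+\be$ otherwise. Consider the functions in $H^1_{\rm loc}(\bbR^2)$ that vanish on the obstacles, satisfy $u(\bx+\bv_2)=e^{\im\kp}u(\bx)$, and have finite $H^1$ norm on the strip $S=\bbR\bv_1+[-\frac12,\frac12)\bv_2$. Let $H^{\eps}(\kp)$ be the self-adjoint operator defined by the form $\int_S|\nabla u|^2$ on these functions. Its eigenfunctions are the \emph{interface modes}.

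\begin{assumption}[No-fold condition]\label{ass:nofold}
If $\bp\in K+\bbR\bbeta$ and $\lambda_*$ is an eigenvalue of $H(\bp)$, then $\bp\in\{K,K'\}+\Lambda^*$.
\end{assumption}

\begin{thm}\label{thm:main}
Let $(K,\lambda_*)$ be a Dirac point with $t\ne0$, let Assumption~\ref{ass:nofold} hold, and fix $\zeta_0>0$. For all sufficiently small $\eps>0$, the following statements hold uniformly for $|\mu|\le\zeta_0\eps$, with $E=\sqrt{t^2\eps^2+c_*^2\mu^2}$.
\begin{itemize}
\item[(i)] The spectrum of $H^{\eps}(\kp^*+\mu)$ in the interval $|\lambda-\lambda_*|<E-C\eps^2$ consists of exactly $N$ eigenvalues, counted with multiplicity.
\item[(ii)] If $N=1$, the eigenvalue is $\lambda_*+\sgn(t)c_*\mu+O(\eps^2)$. If $N=2$, the eigenvalues are $\lambda_*\pm c_*\mu+O(\eps^2)$.
\item[(iii)] Each corresponding mode $u$ satisfies $e^{c\eps|s|}u\in H^1(S)\cap L^\infty(S)$.
\end{itemize}
\end{thm}

Take $\mu=0$ and any $\mathfrak d\in(0,1)$. For small $\eps$ there are then exactly $N$ independent interface modes with $|\lambda-\lambda_*|<\mathfrak d|t_*/\gamma_*|\eps$, and they decay exponentially. This is the content of Theorems 2.9, 2.12, 2.16(i) and 2.17(i) of \cite{LLQZ}. The statement at $-\kp^*$ follows by complex conjugation.

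Part (ii) gives the dispersion relations in Theorems 2.13, 2.14, 2.16(ii) and 2.17(ii) of \cite{LLQZ}. They are written there with a factor $1+o(1)$ and derived for $\mu/\eps$ fixed and nonzero. Part (ii) yields that form whenever $\eps^2=o(|\mu|)$.

\begin{remark}
Two numerical factors differ from those printed in \cite{LLQZ}. The limit of $m_*$ is $|K|=2\pi\cdot\frac23$, where $\frac23$ is printed. In the notation of that paper, the slope for a rational interface is $c_*=\frac2{\sqrt3}|\mathfrak f^r|m_*$, where $\frac{\sqrt3}2|\mathfrak f^r|m_*$ is printed. Our value agrees with the zigzag slope $m_*$ and the armchair slope $m_*/\sqrt3$ given there.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} does not require $D$ to be small, and this matters for the armchair interface. There the line $K+\bbR\bbeta$ contains the point $(2\pi/\sqrt3,0)$, at which the lowest free eigenvalue $\frac34|K|^2$ is double. Since a point has zero capacity, the second band at this quasi-momentum tends to $\frac34|K|^2$ as $\eta\to0$. That band lies above $\lambda_*$ next to $K$, so it crosses $\lambda_*$ in between. Thus Assumption~\ref{ass:nofold} fails in the armchair direction for very small $\eta$.
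\end{remark}

\section{Dirac points for the unperturbed lattice}\label{sec:Dirac}

\subsection{Symmetry and the Dirac cone}

Put $\bj(u,v)=\im(u\nabla\bar v-\bar v\nabla u)$. For $\bxi\in\bbR^2$,
\begin{equation}\label{eq:gauge}
\nabla(e^{\im\bxi\cdot\bx}u)\cdot\overline{\nabla(e^{\im\bxi\cdot\bx}v)}=\nabla u\cdot\nabla\bar v+\bxi\cdot\bj(u,v)+|\bxi|^2u\bar v.
\end{equation}

\begin{lemma}\label{lem:cone}
At a Dirac point, the Hermitian matrix $\Sigma(\bxi)_{kj}=\int_\cC\bxi\cdot\bj(w_j,w_k)$, $j,k\in\{1,2\}$, has the form
\[
\Sigma(\bxi)=\begin{pmatrix}0&\theta(\xi_1+\im\xi_2)\\ \bar\theta(\xi_1-\im\xi_2)&0\end{pmatrix},\qquad|\theta|=m_*.
\]
The two eigenvalues of $H(K+\bxi)$ near $\lambda_*$ are $\lambda_*\pm m_*|\bxi|+O(|\bxi|^2)$.
\end{lemma}

\begin{proof}
Since $FR=R^{-1}F$, we have $w_j\circ R^{-1}=\tau^jw_j$ for $j=1,2$. A change of variables shows that the vector $\mathbf g_{kj}=\int_\cC\bj(w_j,w_k)$ satisfies $R\mathbf g_{kj}=\tau^{j-k}\mathbf g_{kj}$. The matrix $R$ fixes no nonzero vector, and its eigenspace for $\tau$ is $\bbC(1,\im)$. Hence $\mathbf g_{11}=\mathbf g_{22}=0$ and $\mathbf g_{12}=\theta(1,\im)$. Integration by parts gives $\theta=-2\im(\partial_{x_1}w_2,w_1)$. The last claim follows from \eqref{eq:gauge} and first-order perturbation theory (Lemma~\ref{lem:P}).
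\end{proof}

\subsection{Proof of Theorem~\ref{thm:Dirac}}

Say that $u$ lies in sector $j\in\{0,1,2\}$ if $u\circ R^{-1}=\tau^ju$. The sectors reduce $H(K)$, and composition with $F$ exchanges sectors $1$ and $2$. Without obstacles, the two lowest distinct eigenvalues at $K$ are $|K|^2$ and $4|K|^2$. The first has the orthonormal eigenbasis
\[
\phi_j=(3|\cC|)^{-1/2}\sum_{n=0}^2\tau^{-jn}e^{\im R^nK\cdot\bx},\qquad j=0,1,2,
\]
and $\phi_j$ lies in sector $j$. The form $Q(u)=\|\nabla u\|^2-|K|^2\|u\|^2$ therefore satisfies
\begin{equation}\label{eq:Q}
Q(z\phi_j-\psi)=Q(\psi)\quad(z\in\bbC),\qquad Q(\psi)\ge c\|\psi\|_1^2\quad\text{if }\psi\perp\phi_0,\phi_1,\phi_2.
\end{equation}
From $\sum_n\tau^{-n}R^nK=\frac32(K_1-\im K_2)(1,\im)$ we obtain
\begin{equation}\label{eq:free}
2|(\partial_{x_1}\phi_2,\phi_1)|=|K|,\qquad \phi_1(\bx)=\omega(x_1+\im x_2)+O(|\bx|^2),\quad|\omega|^2=\frac{(2\pi)^2}{3|\cC|}.
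\end{equation}

\emph{Upper bound.} Let $e_\eta$ be the minimum of $\|\nabla\psi\|^2$ over all $\psi\in H^1_0(B_{1/2})$ with $\psi=\phi_1$ on $\eta D_*$. Substitute $\psi(\bx)=\eta\Psi(\bx/\eta)$. The disc expands to the plane, and the prescribed values $\phi_1(\eta\bx)/\eta$ converge in $C^1(B_1)$ to $\omega(x_1+\im x_2)$. Removing the difference with a fixed cutoff, we get $e_\eta=2\mathfrak a|\omega|^2\eta^2+o(\eta^2)$. The minimizer has $\|\psi\|=O(\eta)$ by the Poincar\'e inequality. Extend it quasi-periodically and use $\phi_1-\psi$ as a trial function. By \eqref{eq:Q},
\begin{equation}\label{eq:upper}
\lambda_*-|K|^2\le(1+O(\eta))\,e_\eta=O(\eta^2).
\end{equation}

\emph{Multiplicity and slope.} Let $u=z\phi_0-\psi$, with $\psi\perp\phi_0$, be a normalized function in sector $0$ that vanishes on $\eta D_*$. Since $\phi_0(0)\ne0$, the Sobolev inequality gives
\[
c|z|\eta^{1/2}\le\|z\phi_0\|_{L^4(\eta D_*)}=\|\psi\|_{L^4(\eta D_*)}\le C\|\psi\|_1 .
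\]
As $|z|+\|\psi\|\ge1$, it follows that $Q(u)\ge c\eta$. In sectors $1$ and $2$, the second eigenvalue is at least $4|K|^2$ by the min-max principle. Hence $\lambda_*$ is exactly double, with eigenfunctions $w_1$ in sector $1$ and $w_2=w_1\circ F$, and the other eigenvalues exceed $|K|^2+c\eta$.

Choose the phase so that $w_1=z\phi_1-\psi$ with $z\ge0$ and $\psi\perp\phi_1$. By \eqref{eq:Q} and \eqref{eq:upper}, $\|\psi\|_1=O(\eta)$ and $z=1+O(\eta^2)$. Since $\phi_1\circ F$ is a unimodular multiple of $\phi_2$, \eqref{eq:free} gives $m_*=|K|+O(\eta)$. So $(K,\lambda_*)$ is a Dirac point.

\emph{Lower bound.} Outside the obstacles, $(\Delta+|K|^2)\psi=(\lambda_*-|K|^2)w_1$, which is $O(\eta^2)$ in $L^2$. Any weak $H^1$ limit of $\psi/\eta$ therefore solves $(\Delta+|K|^2)\psi_0=0$ off $\Lambda$. It does so everywhere, because a point has zero capacity. Being orthogonal to all $\phi_j$, it vanishes. By Rellich's theorem, $\|\psi\|=o(\eta)$.

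Multiply $\psi/z$ by a fixed cutoff that is supported in $B_{1/2}$, takes values in $[0,1]$, and equals $1$ near the origin. The product is admissible for $e_\eta$, so
\[
e_\eta\le\|\nabla\psi\|^2+o(\eta^2)=Q(\psi)+o(\eta^2)=\lambda_*-|K|^2+o(\eta^2).
\]
Together with \eqref{eq:upper}, this completes the proof.\qed

\section{The perturbed lattices on a fixed domain}\label{sec:twist}

Choose $r_0<1/2$ with $\overline D\subset B_{r_0}$, and a smooth function $\chi$ that equals $1$ on $[0,r_0]$ and vanishes near $1/2$. In polar coordinates on $B_{1/2}$, the twist
\[
\Phi_\eps(r,\varphi)=(r,\varphi+\eps\chi(r))
\]
preserves area, maps $D$ onto $D^\eps$, and is the identity near $\partial B_{1/2}$. The substitution $u=\tilde u\circ\Phi_\eps$ is therefore unitary in $L^2$, and
\begin{equation}\label{eq:twist}
|\nabla\tilde u|^2\circ\Phi_\eps=|\partial_ru-\eps\chi'\partial_\varphi u|^2+r^{-2}|\partial_\varphi u|^2=|\nabla u|^2+\eps\,\fb(u,u)+\eps^2|\chi'\partial_\varphi u|^2,
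\end{equation}
where
\[
\fb(u,v)=-\chi'(r)\,(\partial_\varphi u\,\partial_r\bar v+\partial_ru\,\partial_\varphi\bar v).
\]
We define $\fb$ by the same formula in each of the disjoint discs $B_{1/2}+\be$, $\be\in\Lambda$, and set $\fb=0$ elsewhere.

\begin{lemma}\label{lem:mass}
The expansion \eqref{eq:t} holds, and $\big(\int_\cC\fb(w_j,w_k)\big)_{k,j=1,2}=-t\sigma_3$.
\end{lemma}

\begin{proof}
The Hermitian form $\int_\cC\fb$ is invariant under $R$, so the off-diagonal entries vanish. It changes sign under $F$, which reverses $\partial_\varphi$, so the diagonal entries are opposite. Now twist every disc by $\Phi_\eps$. This commutes with $R$, and $\lambda_*$ is simple in sector $1$. By \eqref{eq:twist} and Lemma~\ref{lem:P}, $\lambda^\eps=\lambda_*+\eps\int_\cC\fb(w_1,w_1)+O(\eps^2)$.
\end{proof}

We turn to the joint structure. Let $\cH$ and $V$ be the Hilbert space and the form domain of the unperturbed operator $H_0:=H^0(\kp^*)$. On each disc, let $\kappa=\pm1$ be the sign of the rotation of its obstacle. Then $\kappa=\sgn s$ wherever $|s|>|\bbeta|/2$.

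Twist each disc by $\Phi_{\kappa\eps}$, and then factor out $e^{\im\mu\bbeta_\parallel\cdot\bx}$, where $\bbeta_\parallel=\bv_2/|\bv_2|^2$. This makes $H^\eps(\kp^*+\mu)-\lambda_*$ unitarily equivalent to a self-adjoint operator $L$ in $\cH$ with form domain $V$. By \eqref{eq:gauge}, \eqref{eq:twist} and $|\mu|\le\zeta_0\eps$, its form is
\begin{equation}\label{eq:q}
q(u,v)=q_0(u,v)+\int_S\big[\mu\,\bbeta_\parallel\cdot\bj(u,v)+\eps\kappa\,\fb(u,v)\big]+O(\eps^2\|u\|_1\|v\|_1),
\end{equation}
where $q_0(u,v)=\int_S(\nabla u\cdot\nabla\bar v-\lambda_*u\bar v)$ is the form of $H_0-\lambda_*$. In particular,
\begin{equation}\label{eq:small}
|q(u,v)-q_0(u,v)|\le C\eps\|u\|_1\|v\|_1.
\end{equation}

\section{Floquet theory and an envelope inequality in the periodic strip}\label{sec:Floquet}

This section concerns only the unperturbed lattice. The Floquet transform along $\bv_1$ \cite[Section XIII.16]{RS} writes each $u\in\cH$ as
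\[
u=(2\pi)^{-1/2}\int_{\bbR/2\pi\bbZ}u_\ell\,d\ell,
\]
where $u_\ell$ has the quasi-momentum $K+\ell\bbeta$. It is unitary and takes $H_0$ to the direct integral of the operators $H(K+\ell\bbeta)$. Thus $\|u\|^2$, $\|u\|_1^2$ and $\|(H_0-\lambda_*)u\|_{-1}^2$ are the integrals over $\ell$ of the same quantities for the fibers.

Let $Z\subset\bbR/2\pi\bbZ$ be the set of $\ell$ with $K+\ell\bbeta\in\{K,K'\}+\Lambda^*$. The point $K$ occurs only at $\ell=0$. The point $K'$ occurs exactly when $2K\cdot\bv_2\in2\pi\bbZ$ and $\ell=-2K\cdot\bv_1$. Now $K\cdot\bv_2=\frac{2\pi}3(a+2b)$, $3K\in\Lambda^*$ and $K\notin\Lambda^*$. Hence $Z=\{0\}$ if $N=1$, and $Z=\{0,\ell'\}$ with $\ell'\in\{\pm2\pi/3\}$ if $N=2$.

Define the space of envelopes and the modulation map by
\[
\cB=\{f\in L^2(\bbR;\bbC^{2N}):\operatorname{supp}\hat f\subset[-1,1]\},\qquad Jf(\bx)=\sum_{j=1}^{2N}f_j(s)\,w_j(\bx),
\]
where $\hat f$ is the unitary Fourier transform. For $|\ell|\le1$, the fibers of $Jf$ are
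\[
(Jf)_\ell=e^{\im\ell s}\big(\hat f_1(\ell)w_1+\hat f_2(\ell)w_2\big)\quad\text{and, if }N=2,\quad(Jf)_{\ell'+\ell}=e^{\im\ell s}\big(\hat f_3(\ell)w_3+\hat f_4(\ell)w_4\big).
\]
The two windows are disjoint because $2<2\pi/3$, and all other fibers vanish. Therefore $J:\cB\to\cH$ is an isometry. Moreover $Jf\in V$ and $\|Jf\|_1\le C\|f\|$.

\begin{lemma}[Envelope inequality]\label{lem:envelope}
Let Assumption~\ref{ass:nofold} hold. Every $u\in V$ can be written as $u=Jf+\psi$, with $f\in\cB$ and
\[
\|f'\|+\|\psi\|_1\le C\|(H_0-\lambda_*)u\|_{-1}.
\]
\end{lemma}

\begin{proof}
Put $n(\ell)=\|(H(K+\ell\bbeta)-\lambda_*)u_\ell\|_{-1}$. The distance from $\lambda_*$ to the spectrum of $H(K+\ell\bbeta)$ is at least $c\dist(\ell,Z)$. Near $Z$ this follows from Lemma~\ref{lem:cone}, and elsewhere from Assumption~\ref{ass:nofold} and the continuity of the bands. By the spectral theorem (Lemma~\ref{lem:S}),
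\begin{equation}\label{eq:fiber}
\dist(\ell,Z)\,\|u_\ell\|_1\le Cn(\ell).
\end{equation}
For $|\ell|\le1$, the function $\tilde u=e^{-\im\ell s}u_\ell$ has the quasi-momentum $K$. By \eqref{eq:gauge} and \eqref{eq:fiber},
\[
\|(H(K)-\lambda_*)\tilde u\|_{-1}\le Cn(\ell)+C|\ell|\,\|u_\ell\|_1\le Cn(\ell).
\]
Define $\hat f_j(\ell)=(\tilde u,w_j)$ for $j=1,2$. Since $\lambda_*$ is isolated in the spectrum of $H(K)$, Lemma~\ref{lem:S} and \eqref{eq:fiber} give
\[
\|\tilde u-\hat f_1(\ell)w_1-\hat f_2(\ell)w_2\|_1\le Cn(\ell),\qquad|\ell\hat f_j(\ell)|\le Cn(\ell).
\]
If $N=2$, define $\hat f_3,\hat f_4$ in the same way from the window around $\ell'$. Then $\psi=u-Jf$ satisfies $\|\psi_\ell\|_1\le Cn(\ell)$ in the windows. Outside them $\psi_\ell=u_\ell$, and the same bound follows from \eqref{eq:fiber}. Square these bounds and integrate over $\ell$.
\end{proof}

\section{The effective Dirac operator for the interface}\label{sec:effective}

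\subsection{The Dirac operator and its spectrum}

On $H^1(\bbR;\bbC^2)$ define the self-adjoint operator
\[
\cD_\mu=-\im\Sigma(\bbeta)\partial_s+\mu\Sigma(\bbeta_\parallel)-\eps t\sgn(s)\sigma_3.
\]
Let $\cD=\cD_\mu$ if $N=1$, and $\cD=\cD_\mu\oplus\overline{\cD_{-\mu}}$ if $N=2$. The bar conjugates all coefficients, which does not change the spectrum.

\begin{lemma}\label{lem:spec}
If $t\neq0$, the spectrum of $\cD_\mu$ in $(-E,E)$ consists of the simple eigenvalue $\sgn(t)c_*\mu$.
\end{lemma}

\begin{proof}
The vectors $\bbeta,\bbeta_\parallel$ are orthogonal and positively oriented. By Lemma~\ref{lem:cone}, after conjugation by a diagonal unitary matrix we have $\Sigma(\bbeta)=\alpha\sigma_1$ and $\Sigma(\bbeta_\parallel)=-c_*\sigma_2$, with $\alpha=m_*|\bbeta|$. Thus
\[
\cD_\mu=-\im\sigma_1\big(\alpha\partial_s-\eps t\sgn(s)\sigma_2\big)-c_*\mu\sigma_2.
\]
Choose $\mathbf z\ne0$ with $\sigma_2\mathbf z=-\sgn(t)\mathbf z$. Then $e^{-\eps|ts|/\alpha}\mathbf z$ is an eigenfunction with the stated eigenvalue. Since $\sigma_2$ anticommutes with $\cD_0$, integration by parts gives
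\[
\|\cD_\mu f\|^2=\alpha^2\|f'\|^2+E^2\|f\|^2+2\alpha\eps t\,\big(\sigma_2f(0),f(0)\big)_{\bbC^2}.
\]
The last term is nonnegative if $f(0)\perp\mathbf z$. So $\|\cD_\mu f\|\ge E\|f\|$ on a subspace of codimension one in $H^1$, and the spectral subspace for $(-E,E)$ has dimension at most one.
\end{proof}

\subsection{Comparison of the forms}

For $f\in H^1(\bbR;\bbC^{2N})$, put $\tn f=\|f'\|+\eps\|f\|$.

\begin{lemma}\label{lem:forms}
For $f,g\in\cB$ and $v\in V$,
\[
|q(Jf,v)|\le C\tn f\,\|v\|_1,\qquad|q(Jf,Jg)-(\cD f,g)|\le C\tn f\,\tn g.
\]
\end{lemma}

\begin{proof}
Multiply the equation $-\Delta w_j=\lambda_*w_j$ by $f_j\bar v$ and integrate by parts. This removes from $q_0(f_jw_j,v)$ all terms in which $f_j$ is not differentiated, and leaves
\begin{equation}\label{eq:identity}
q_0(Jf,v)=-\im\sum_j\int_Sf_j'(s)\,\bbeta\cdot\bj(w_j,v).
\end{equation}
Together with \eqref{eq:small}, this proves the first bound. Taking $v=Jg$ in \eqref{eq:identity} and \eqref{eq:q} gives
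\begin{equation}\label{eq:expand}
q(Jf,Jg)=\sum_{j,k}\int_S\Big[(-\im f_j'\bbeta+\mu f_j\bbeta_\parallel)\cdot\bj(w_j,w_k)+\eps f_j\,\kappa\,\fb(w_j,w_k)\Big]\overline{g_k}+O(\tn f\,\tn g).
\end{equation}
Indeed, each omitted term is bounded by a constant times $\|f'\|\|g'\|$, $\eps\|f'\|\|g\|$, $\eps\|f\|\|g'\|$ or $\eps^2\|f\|\|g\|$.

It remains to replace the densities in \eqref{eq:expand} by their means. For a bounded $\bv_2$-periodic function $P$, put $P^\flat(s)=|\cC|\int_0^1P(s\bv_1+y\bv_2)\,dy$, so that $\int_S\phi(s)P=\int_\bbR\phi P^\flat$. Let $P$ be $\bj(w_j,w_k)$ or $\fb(w_j,w_k)$. If $w_j$ and $w_k$ belong to the same Dirac point, then $P$ is $\Lambda$-periodic and $P^\flat$ has the mean $\int_\cC P$. Otherwise translation by $\bv_1$ multiplies $P$ by $\tau^{\pm1}$, and the mean is zero. In both cases $P^\flat$ has period $3$. Note also that $\bj(\bar u,\bar v)=-\overline{\bj(u,v)}$ and $\fb(\bar u,\bar v)=\overline{\fb(u,v)}$. By Lemmas~\ref{lem:cone} and \ref{lem:mass}, replacing each $P^\flat$ by its mean, and $\kappa$ by $\sgn s$, turns the sum in \eqref{eq:expand} into $(\cD f,g)$.

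In the terms with $\bj$ this replacement is exact. The products $f_j'\overline{g_k}$ and $f_j\overline{g_k}$ are integrable, and their Fourier transforms are supported in $[-2,2]$. The nonzero frequencies of $P^\flat$ have modulus at least $2\pi/3>2$, so they contribute nothing.

For the terms with $\fb$, let $M_{kj}$ be the mean of $\fb(w_j,w_k)^\flat$. The function
\[
\big(\kappa\,\fb(w_j,w_k)\big)^\flat(s)-M_{kj}\sgn s
\]
is bounded, and it is periodic with mean zero on each half-line $\pm s>|\bbeta|/2$. It therefore has a bounded primitive. Integrating by parts, we bound the error by $C\eps\|(f_j\overline{g_k})'\|_{L^1}\le C\tn f\,\tn g$.
\end{proof}

\subsection{Comparison of the resolvents}

The orthogonal complements of $\cB$ in $L^2(\bbR;\bbC^{2N})$ and of $J\cB$ in $\cH$ are both separable and infinite-dimensional. Extend $J$ in any way to a unitary operator $U:L^2(\bbR;\bbC^{2N})\to\cH$.

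\begin{prop}\label{prop:res}
Let Assumption~\ref{ass:nofold} hold. For small $\eps>0$ and $|\mu|\le\zeta_0\eps$,
\[
\big\|U^*(L-\im\eps)^{-1}U-(\cD-\im\eps)^{-1}\big\|\le C.
\]
\end{prop}

\begin{proof}
Let $\|h\|=1$ and $u=(L-\im\eps)^{-1}Uh$, so that
\begin{equation}\label{eq:weak}
q(u,v)-\im\eps(u,v)=(Uh,v)\qquad\text{for all }v\in V.
\end{equation}
Self-adjointness gives $\|u\|\le1/\eps$. Taking $v=u$ and using \eqref{eq:small}, we get $\|u\|_1\le C/\eps$. Then \eqref{eq:small} and \eqref{eq:weak} give $\|(H_0-\lambda_*)u\|_{-1}\le C$. By Lemma~\ref{lem:envelope}, and since $\|f\|\le\|u\|+\|\psi\|$ there,
\[
u=Jf+\psi,\qquad\tn f+\|\psi\|_1\le C.
\]
We claim that
\begin{equation}\label{eq:residual}
\big|\big((\cD-\im\eps)f-h,\,g\big)\big|\le C\tn g\qquad\text{for all }g\in H^1(\bbR;\bbC^{2N}).
\end{equation}
If $g\in\cB$, take $v=Jg=Ug$ in \eqref{eq:weak}. This gives
\[
(h,g)=q(Jf,Jg)-\im\eps(f,g)+q(\psi,Jg)-\im\eps(\psi,Jg),
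\]
and \eqref{eq:residual} follows from Lemma~\ref{lem:forms} and the symmetry of $q$. If $g\perp\cB$, then $\|g\|\le\|g'\|$, and \eqref{eq:residual} follows from $\|(\cD-\im\eps)f-h\|\le C\tn f+1\le C$. A general $g$ is a sum of two such functions, neither of which has a larger norm $\tn\cdot$. This proves the claim.

Now take $g=(\cD+\im\eps)^{-1}g_0$ with $\|g_0\|=1$. Then $\eps\|g\|\le1$. The leading coefficient of $\cD$ is invertible and the other coefficients are $O(\eps)$, so $\|g'\|\le C$ as well. Hence \eqref{eq:residual} reads $|(f-(\cD-\im\eps)^{-1}h,\,g_0)|\le C$. As $g_0$ is arbitrary, $\|f-(\cD-\im\eps)^{-1}h\|\le C$. Finally, $\|U^*u-f\|=\|\psi\|\le C$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The number of modes and their dispersion relations}

Put $X=U^*LU/\eps$ and $Y=\cD/\eps$. Proposition~\ref{prop:res} states that
\[
\|(X-\im)^{-1}-(Y-\im)^{-1}\|\le C\eps.
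\]
By Lemma~\ref{lem:spec}, the spectrum of $Y$ in $(-E/\eps,E/\eps)$ consists of $N$ eigenvalues, counted with multiplicity: $\nu=\sgn(t)c_*\mu/\eps$ and, if $N=2$, also $-\nu$. Since $t\neq0$ and $|\mu|\le\zeta_0\eps$, we have $E/\eps\le C$ and $E/\eps-|\nu|\ge c$.

Let $d=C_1\eps$ with $C_1$ large. By Lemma~\ref{lem:R}, the spectral projections of $X$ and $Y$ have equal rank on every open subinterval of $(-E/\eps,E/\eps)$ whose endpoints are at distance at least $d$ from the spectrum of $Y$. The interval $(-E/\eps+d,\,E/\eps-d)$ gives (i). For (ii), use $(-2d,2d)$ if $|\nu|<d$. Otherwise use the interval of radius $d$ about each of the $N$ eigenvalues.

\subsection{Exponential decay}

Let $\Pi$ be the spectral projection of $A=L+\lambda_*\ge0$ for the $N$ eigenvalues just found, and let $Au=\lambda u$ for one of them. By (i) and (ii), the rest of the spectrum is at distance at least $c\eps$ from $\lambda$. By \eqref{eq:small}, the form norm of $A$ is equivalent to $\|\cdot\|_1$, uniformly in $\eps$.

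For $0<\delta<1$ and $n\ge1$, put $\phi=\delta\min(|s|,n)$ and $v=e^\phi u\in V$. For every $v_0\in V$, the form of $A-\lambda$ vanishes on the pair $(e^{-\phi}v,\,e^\phi v_0)$. Its value on $(v,v_0)$ differs from this only by terms containing $\nabla\phi$. Hence $\|(A-\lambda)v\|_{-1}\le C\delta\|v\|_1$. If $\delta$ is a small multiple of $\eps$, Lemma~\ref{lem:S} gives
\[
\|(1-\Pi)v\|_1\le C\delta\eps^{-1}\|v\|_1\le\tfrac12\|v\|_1.
\]
It follows that $\|v\|_1\le2\|\Pi v\|_1\le C_2\|\Pi v\|$. Since $\Pi$ has finite rank, there is $n_0$ with $C_2\|\Pi\,\mathbf 1_{\{|s|>n_0\}}\|\le\frac12$. Therefore
\[
\|v\|_1\le C_2e^{\delta n_0}\|u\|+\tfrac12\|v\|_1,
\]
which bounds $\|v\|_1$ independently of $n$. Letting $n\to\infty$ gives $e^{\delta|s|}u\in H^1(S)$. The twists move points by a bounded distance, so the same holds for the mode of the joint structure. Local elliptic estimates for the Helmholtz equation, up to the Dirichlet boundary, give the pointwise bound. This proves (iii).\qed

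\begin{appendices}

\section{Three facts from spectral theory}\label{app:facts}

In the first two lemmas, $A\ge0$ is self-adjoint and $\|v\|_{\pm1}=\|(A+1)^{\pm1/2}v\|$. The first is ordinary first-order perturbation theory \cite[Chapter II and Section VII.4]{Kato}.

\begin{lemma}\label{lem:P}
Let $\lambda$ be an isolated eigenvalue of $A$ of finite multiplicity $n$. Add to the form of $A$ two Hermitian forms $a_1,a_2$ with $|a_k(v,v)|\le C\delta^k\|v\|_1^2$. For small $\delta$, the spectrum near $\lambda$ consists of $n$ eigenvalues $\lambda+\nu_j+O(\delta^2)$, where the $\nu_j$ are the eigenvalues of $a_1$ restricted to $\ker(A-\lambda)$. If $n=1$, the normalized eigenvector can be chosen to change by $O(\delta)$ in the norm $\|\cdot\|_1$.
\end{lemma}

\begin{lemma}\label{lem:S}
Let $\lambda\ge0$ and $0<d\le1$. If $\Pi$ is the spectral projection of $A$ for a set at distance at least $d$ from $\lambda$, then $d\,\|\Pi v\|_1\le(\lambda+2)\|(A-\lambda)v\|_{-1}$.
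\end{lemma}

\begin{proof}
On that set, $d(x+1)\le(\lambda+2)|x-\lambda|$. Apply the spectral theorem.
\end{proof}

\begin{lemma}\label{lem:R}
Let $X,Y$ be self-adjoint operators in one Hilbert space. Let $I\subset[-M,M]$ be an open interval whose endpoints are at distance at least $d\in(0,\frac12]$ from the spectrum of $Y$. If $\|(X-\im)^{-1}-(Y-\im)^{-1}\|<d/(M+2)^2$, then the spectral projections of $X$ and $Y$ for $I$ have equal rank.
\end{lemma}

\begin{proof}
For $z$ on the boundary of the rectangle $I+\im(-\frac12,\frac12)$ and $y$ in the spectrum of $Y$,
\[
\Big|\frac1{z-\im}-\frac1{y-\im}\Big|\ge\frac{|z-y|}{|z-\im|\,(|z-\im|+|z-y|)}\ge\frac d{(M+2)^2}.
\]
The operator $(Y-\im)^{-1}$ is normal. Hence the contour traced by $(z-\im)^{-1}$ lies in the resolvent set of every operator on the segment from $(Y-\im)^{-1}$ to $(X-\im)^{-1}$. The Riesz projections for this contour are norm continuous along the segment, so their rank is constant. At the two ends they are the spectral projections in question.
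\end{proof}

\section{Identification of the constants}\label{app:constants}

The constants $\mathfrak a$, $t_*$ and $\gamma_*$ of \cite{LLQZ} are defined through single layer potentials. We translate these definitions here. Nothing in this appendix is used in the proofs above.

\emph{The constant $\mathfrak a$.} In \cite{LLQZ}, $2\mathfrak a=\langle\phi_*,\mathcal S_0\phi_*\rangle$, where $\mathcal S_0$ is the Laplace single layer operator on $\partial D_*$, assumed invertible, and $\mathcal S_0\phi_*=x_1+\im x_2$. By rotation symmetry, $\phi_*$ has mean zero. Its potential is thus equal to $x_1+\im x_2$ in $D_*$, harmonic outside, and $O(1/|\bx|)$ at infinity. The Dirichlet integral of this potential equals $\langle\phi_*,\mathcal S_0\phi_*\rangle$ by Green's formula, and it equals the infimum \eqref{eq:a} by Dirichlet's principle.

\emph{The constants $t_*$ and $\gamma_*$.} Let $D=\eta D_*$ be small, so that $|K|^2<\lambda_*<4|K|^2$. For $\lambda$ near $\lambda_*$, let $G_\lambda(\bx,\by)$ be the kernel of the free resolvent $(-\Delta-\lambda)^{-1}$ at the quasi-momentum $K$. With $R^\eps$ the counterclockwise rotation by $\eps$, put
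\[
T(\eps,\lambda)\rho(\bx)=\int_{\partial D}G_\lambda(R^\eps\bx,R^\eps\by)\rho(\by)\,ds_\by,\qquad\bx\in\partial D.
\]
These are Hermitian operators from $H^{-1/2}(\partial D)$ to $H^{1/2}(\partial D)$. They depend smoothly on $(\eps,\lambda)$, because the kernel is a radial fundamental solution, independent of $\eps$, plus a smooth function. Let $\rho_1$ be the density whose single layer potential is $w_1$, that is, $\rho_1=-\partial_{\mathbf n}w_1$ with $\mathbf n$ pointing out of $D$. The definitions in \cite[Proposition 4.1]{LLQZ} are
\[
t_*=\langle\rho_1,\partial_\eps T(0,\lambda_*)\rho_1\rangle,\qquad\gamma_*=\langle\rho_1,\partial_\lambda T(0,\lambda_*)\rho_1\rangle.
\]

The derivative of a resolvent is its square, so $\gamma_*=\|w_1\|^2=1$. Next, let $w^\eps$ be the eigenfunction for $\lambda^\eps$ in \eqref{eq:t}. By Lemma~\ref{lem:P} we may assume that $w^\eps\circ\Phi_\eps\to w_1$ in $H^1$. Near $\partial D$ the twist is a rigid rotation, so $w^\eps\circ\Phi_\eps$ solves the Helmholtz equation there. Hence $\rho^\eps=-(\partial_{\mathbf n}w^\eps)\circ R^\eps$ tends to $\rho_1$ in $H^{-1/2}(\partial D)$.

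The function $w^\eps$ is the single layer potential of $-\partial_{\mathbf n}w^\eps$ and vanishes on $\partial D^\eps$. Thus $T(\eps,\lambda^\eps)\rho^\eps=0$. Since $T(0,\lambda_*)$ is Hermitian and annihilates $\rho_1$,
\[
\big\langle\rho_1,[T(\eps,\lambda^\eps)-T(0,\lambda_*)]\rho^\eps\big\rangle=0.
\]
Dividing by $\eps$ and letting $\eps\to0$ gives $t_*-t\gamma_*=0$. Therefore $t=t_*/\gamma_*=t_*$.

\end{appendices}

\end{document}
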